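# Every smooth Gizatullin surface has the density property

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth irreducible complex affine variety, $A=\mathbb C[X]$, and $\mathfrak X=\operatorname{Der}A$. Let $L\subset\mathfrak X$ be the Lie algebra generated by the complete algebraic vector fields. Following Varolin [Va], $X$ has the *algebraic density property* (ADP) if $L=\mathfrak X$. It has the *density property* if the complete holomorphic vector fields generate a dense Lie subalgebra of all holomorphic vector fields. Let $\operatorname{AAut}(X)$ be the group generated by the flows of complete algebraic vector fields.

A *Gizatullin surface* is a normal affine surface that can be completed by a standard zigzag $[[0,0,-r_2,\dots,-r_n]]$, $r_j\ge2$. By Gizatullin's theorem, its $\mathbb G_a$-actions generate a group having an open orbit with finite complement. A surface is *generalized Gizatullin* if $\operatorname{AAut}(X)$ has such an orbit (see [KKL]).

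### Previously known results

The ADP was proved for Danielewski surfaces by Kaliman and Kutzschebauch [KK2], for Danilov–Gizatullin surfaces by Donzelli [Do], and for type $[[0,0,-r_2,-r_3]]$ by Andrist, Kutzschebauch and Poloni [AKP]. The last paper asks which smooth generalized Gizatullin surfaces have the (algebraic) density property.

The strongest result I know for Gizatullin surfaces is due to Andrist [An]; see also the survey [FK]. He treats smooth Gizatullin surfaces *with reduced degenerate fibre*, that is, those having an $\mathbb A^1$-fibration over $\mathbb C$ with reduced fibres. He proves the density property for them, and the ADP relative to a finite set. He asks whether they have the ADP. He also conjectures that every Gizatullin surface with a transitive algebraic automorphism group has the ADP. Kovalenko [Ko] showed that this group is not always transitive.

In higher dimension the main tools are the compatible pairs of [KK1] and their extension to compatible tuples. These require a function in the kernel of one field that has degree one with respect to another. For example, the triple given by an $\mathrm{SL}_2$-action is compatible exactly when $A$ has a highest weight vector of weight 2 [ADFHK].

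### New results

**Theorem 1.** *Every smooth Gizatullin surface has the density property.*

By the standard consequences of the density property [FK], all these surfaces are Oka manifolds, and their holomorphic automorphism groups are infinitely transitive.

**Theorem 2.** *Let $X$ be a smooth generalized Gizatullin surface with a nontrivial $\mathbb G_a$-action, for instance any smooth Gizatullin surface. Let $Z$ be the finite set of common zeros of its complete algebraic vector fields. Then $I(Z)^\ell\,\mathfrak X\subset L$ for some $\ell$. Moreover:*

*(a) A smooth affine surface with a nontrivial $\mathbb G_a$-action has the ADP if and only if $\operatorname{AAut}$ acts transitively on it.*

*(b) A Gizatullin surface with a transitive algebraic automorphism group has the ADP.*

*(c) A smooth Gizatullin surface with reduced degenerate fibre has the ADP.*

Part (b) proves Andrist's conjecture and part (c) answers his question. Kovalenko's surfaces are $\operatorname{AAut}$-homogeneous by [KKL, §11], so they have the ADP by (a).

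Both theorems rest on a criterion, valid in all dimensions, that has no compatibility condition. Put $Q=\mathbb C(X)$ and $\mathfrak X_Q=Q\otimes_A\mathfrak X$. Call $L$ *irreducible* if the only $Q$-subspaces $\mathcal F\subset \mathfrak X_Q$ with $[L,\mathcal F]\subset\mathcal F$ are $0$ and $\mathfrak X_Q$. Call $z\in A$ a *first integral* if some nonzero complete algebraic vector field kills it. Recall that $X$ is *flexible* if locally nilpotent derivations span every tangent space.

**Theorem 3.** *Let $X$ be a smooth affine variety of dimension $d\ge2$ with a nontrivial $\mathbb G_a$-action.*

*(a) $X$ has the ADP if and only if $L$ is irreducible and the only $L$-stable unital subalgebras of $A$ are $\mathbb C$ and $A$.*

*(b) If $L$ is irreducible and $A$ is integral over the algebra generated by first integrals, then $J\mathfrak X\subset L$ for a nonzero ideal $J\subset A$.*

*(c) If $X$ is flexible and $A$ is integral over the algebra generated by first integrals, then $X$ has the ADP. In particular, every smooth flexible affine variety with a nontrivial $\mathrm{SL}_2$-action has the ADP.*

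I do not know whether $Z$ is empty for every smooth Gizatullin surface. The proof of Theorem 1 uses holomorphic vector fields that need not be algebraic.

## 2. Proof of Theorem 3

Put
$$J=\{f\in A: f\mathfrak X\subset L\}.$$
This ideal is invariant under algebraic automorphisms. It is $L$-stable, because $\nu(f)\eta=[\nu,f\eta]-f[\nu,\eta]$. Hence its zero set $V(J)$ is invariant under both $\operatorname{Aut}(X)$ and $\operatorname{AAut}(X)$. The ADP means that $J=A$.

**Lemma 2.1.** *Suppose $\mathfrak X_Q$ is spanned by complete algebraic fields whose kernels in $A$ have transcendence degree $d-1$. Then $L$ is irreducible.*

*Proof.* Let $\mathcal F$ be invariant, let $0\neq v\in\mathcal F$, and let $\theta$ be one of the given fields. We show that $\theta\in\mathcal F$. This is clear if $v\in Q\theta$. Otherwise $v(x)\ne0$ for some $x\in\ker\theta$. The field $x\theta$ is complete, so $v(x)\theta=x[\theta,v]-[x\theta,v]\in\mathcal F$. ∎

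Fix a nonzero locally nilpotent derivation $\delta$ with kernel $K$. Fix also a *local slice* $y\in A$, meaning that $h=\delta y$ is a nonzero element of $K$. We use three standard facts:

- $K$ has transcendence degree $d-1$.
- $Q=\operatorname{Frac}(K)(y)$ for every local slice $y$.
- The fields $k\delta$ and $ky\delta$ are complete for all $k\in K$.

The next identity is a second-order relative of the bracket formula of [KK1]. Its right side is $A$-linear in the arbitrary field $\eta$.

**Lemma 2.2.** *For $k,x\in K$ and $\eta\in\mathfrak X$,*
$$[kx\delta,[y\delta,\eta]]-[k\delta,[xy\delta,\eta]]=kh\,\eta(x)\,\delta .$$

*Proof.* Put $\zeta=[y\delta,\eta]$. Then $\zeta(x)=y\,\delta(\eta x)$ and $[xy\delta,\eta]=x\zeta-\eta(x)y\delta$. Therefore
$$[kx\delta,\zeta]=x[k\delta,\zeta]-ky\,\delta(\eta x)\,\delta,$$
$$[k\delta,[xy\delta,\eta]]=x[k\delta,\zeta]-k\big(y\,\delta(\eta x)+h\,\eta(x)\big)\delta.$$
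Subtracting gives the claim. ∎

**Proposition 2.3.** *Suppose $L$ is irreducible. Then there is an $L$-stable unital subalgebra $S\subset A$ with $\operatorname{Frac}S=Q$, and a $Q$-basis $\eta_1,\dots,\eta_d$ of $\mathfrak X_Q$, such that $S\eta_j\subset L$ for all $j$.*

*Proof.* Consider the unital associative $\mathbb C$-algebra
$$R=\{r\in\operatorname{End}_A(\mathfrak X): r(L)\subset L\}.$$
For $\nu\in L$, it is stable under the Lie derivative $(\mathcal L_\nu r)(\eta)=[\nu,r\eta]-r[\nu,\eta]$.

*Step 1: a rank one element of $R$.* The line $Q\delta$ is not invariant, so $[\theta,\delta]\notin Q\delta$ for some $\theta\in L$. Choose $x\in K$ with $[\theta,\delta](x)\neq0$. Put $\alpha=h\,dx$ and $e=\delta\otimes\alpha$, so that $e(\eta)=\alpha(\eta)\delta$. Lemma 2.2 gives $Ke\subset R$.

Write a prime for $\mathcal L_\theta$ and set
$$r_0=e''=\delta''\otimes\alpha+2\,\delta'\otimes\alpha'+\delta\otimes\alpha''\in R.$$
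Since $\alpha(\delta)=0$, we have $\alpha'(\delta)=-\alpha(\delta')$. Thus
$$g:=\alpha(r_0\delta)=-2\alpha(\delta')^2\ne0 .$$

*Step 2: spanning.* Let $M=R\delta$ and $\Lambda=\{\alpha\circ r:r\in R\}$. For $\nu\in L$,
$$(\mathcal L_\nu e)(r_0\delta)=g\,[\nu,\delta]+(\mathcal L_\nu\alpha)(r_0\delta)\,\delta,$$
$$\alpha\circ r_0\circ\mathcal L_\nu e=\alpha(r_0[\nu,\delta])\,\alpha+g\,\mathcal L_\nu\alpha .$$
So $[\nu,\delta]$ lies in the $Q$-span $QM$, and $\mathcal L_\nu\alpha$ lies in $Q\Lambda$. By the Leibniz rule both spans are $L$-invariant. Apply irreducibility to $QM$ and to the annihilator of $Q\Lambda$. It follows that $M$ spans $\mathfrak X_Q$ and $\Lambda$ spans its dual.

*Step 3: multipliers.* Let $B\subset A$ be the unital algebra generated by the functions $\alpha(r\delta)$, $r\in R$. For $f\in A$ we have $er(f\delta)=\alpha(r\delta)f\delta$. Starting from $\delta\in L$, we get $B\delta\subset L$. Applying $R$ gives $BM\subset L$.

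*Step 4: traces.* Let $\Delta$ be the $\mathbb C$-span of the $d\times d$ determinants $\det(\beta_i(v_j))$ with $\beta_i\in\Lambda$ and $v_j\in M$. Then $\Delta\subset B$, and $\Delta\neq0$ by Step 2.

As $\mathfrak X$ is a projective module, every $r\in R$ has a trace in $A$. Let $S$ be the unital algebra generated by these traces. It is $L$-stable, since $\nu(\operatorname{tr}r)=\operatorname{tr}\mathcal L_\nu r$. The identity
$$\operatorname{tr}(r)\,v_1\wedge\dots\wedge v_d=\sum_j v_1\wedge\dots\wedge rv_j\wedge\dots\wedge v_d$$
gives $S\Delta\subset\Delta$. (This is Razmyslov's trace absorption device from the theory of PI-algebras.) Choose $0\ne b\in\Delta$ and a basis $v_1,\dots,v_d\in M$ of $\mathfrak X_Q$, and put $\eta_j=bv_j$. Then $S\eta_j\subset BM\subset L$.

*Step 5: the fraction field.* We have $\operatorname{tr}(k\,e\,r_0)=kg$ for $k\in K$. So $K\subset\operatorname{Frac}S$, and in particular $S\neq\mathbb C$. The $Q$-span of $dS$ is nonzero and $L$-invariant. By irreducibility, no nonzero vector field kills $S$. So $\delta$ restricts to a nonzero locally nilpotent derivation of $S$, and $S$ contains a local slice. Hence $\operatorname{Frac}S=Q$. ∎

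If $S$ contains a nonzero ideal of $A$, then $L$ contains an $A$-submodule of rank $d$, and so $J\ne0$.

*Proof of Theorem 3(a).* Assume the two conditions. Then $S=A$, so $J\neq0$. The $L$-stable subalgebra $\mathbb C+J^2$ must equal $A$. Since $\mathbb C+\mathfrak m^2\neq A$ for every maximal ideal $\mathfrak m$, we get $J=A$.

Conversely, let $L=\mathfrak X$. The formula $v(f)\nu=f[\nu,v]-[f\nu,v]$ gives irreducibility. An $\mathfrak X$-stable subalgebra $S'\ne\mathbb C$ contains the span of all $\nu(f)$ with $\nu\in\mathfrak X$ and $f\in S'$. This span is a nonzero ideal of $A$ stable under all derivations. As $X$ is smooth, it equals $A$. ∎

*Proof of Theorem 3(b).* Choose first integrals $z_1,\dots,z_N$ of nonzero complete fields $\theta_1,\dots,\theta_N$ such that $A$ is finite over $\mathbb C[z_1,\dots,z_N]$. Choose $f_i\in S$ with $\theta_if_i\ne0$. Every field $z_i^m\theta_i$ is complete, so $z_i^m\,\theta_i(f_i)\in S$. With $c=\prod_i\theta_i(f_i)$ we obtain
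$$c\,\mathbb C[z_1,\dots,z_N]\subset S.$$
Let $A'$ be generated by the $z_i$ and by finitely many elements of $S$ that generate the field $Q$. Then $cA'\subset S$. Since $A$ is finite and birational over $A'$, there is $c'\ne0$ with $c'A\subset A'$. Thus $cc'A\subset S$, and $J\neq0$. ∎

*Proof of Theorem 3(c).* By Lemma 2.1 and part (b), $J\ne0$. Flexibility makes $\operatorname{AAut}(X)$ transitive, so $V(J)=\emptyset$.

If $\mathrm{SL}_2$ acts nontrivially, then $A$ is spanned by translates of highest weight vectors. Each of these is fixed by a one-dimensional unipotent subgroup, so it is a first integral. ∎

## 3. Coordinates on Gizatullin surfaces

We use the following standard facts about smooth projective rational surfaces.

- A smooth rational curve of self-intersection $0$ is a fibre of a morphism to $\mathbb P^1$.
- The fibres of that morphism are normal crossing trees of smooth rational curves. Components of reducible fibres have negative self-intersection.
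- A section meets exactly one component of each fibre, and that component has multiplicity one.

Also, a holomorphic flow on a surface lifts to the blow-up of a fixed point, and it preserves every smooth compact curve of negative self-intersection.

A *chain pair* $(V,D)$ consists of a smooth projective rational surface $V$ and a normal crossing chain $D=C_0+\dots+C_n$ of smooth rational curves, with $n\ge2$. We require that $C_0^2=C_1^2=0$ and that $X=V\setminus D$ contain no complete curve. The other self-intersections are arbitrary.

Every smooth Gizatullin surface other than $\mathbb C^2$ comes from a chain pair. The plane has the ADP by Andersén and Lempert (or by Theorem 3), and we omit it from now on.

### The functions $z_i$

We use the classical operation of moving zeros along a zigzag [FKZ1]. The resulting charts generalize those of [AKP] and [An].

Suppose $C_i^2=0$ and $0<i<n$. An *elementary transformation at $C_i$* blows up one of the points $C_i\cap C_{i\pm1}$, contracts the old $C_i$, and names the new curve $C_i$. It is an isomorphism off $C_i$, and it changes $C_{i+1}^2$ by $\mp1$.

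Put $V_0=V$. For $1\le i\le n-1$, obtain $V_i$ from $V_{i-1}$ by $|C_{i+1}^2|$ transformations at $C_i$, so that $C_i^2=C_{i+1}^2=0$ on $V_i$.

For $0\le i\le n$, the pencil $|C_i|$ gives a regular function $z_i$ on $X$. On $V_{i-1}$ and on $V_i$, whenever these are defined, $z_i$ is a morphism to $\mathbb P^1$ with polar divisor $C_i$. The neighbours of $C_i$ are sections of it. As $C_i\cdot C_{i+1}=1$, the morphism
$$\Phi_i=(z_i,z_{i+1}):V_i\to\mathbb P^1\times\mathbb P^1$$
is birational. On the same models, $z_i$ takes

- a constant value $a_i\in\mathbb C$ on $C_{i+2}\cup\dots\cup C_n$, if $i\le n-2$;
- a constant value $b_i\in\mathbb C$ on $C_0\cup\dots\cup C_{i-2}$, if $i\ge2$.

Normalize $a_0=0$. For $1\le i\le n-1$ put
$$U_i=V\setminus(C_0\cup\dots\cup C_i).$$
This is also an open subset of $V_{i-1}$ and of $V_i$.

### Feathers

Let $\Sigma\subset V$ be the fibre $z_0=0$. Every curve contracted by $\Phi_0$ meets $C_2\cup\dots\cup C_n$, so it lies in $\Sigma$. Hence $V$ arises from $\mathbb P^1\times\mathbb P^1$ by blow-ups over the line $z_0=0$, whose strict transform is $C_2$. In particular $X\setminus\Sigma\cong\mathbb C^*\times\mathbb C$. For large $N$, the field $z_0^N\partial/\partial z_1$ generates a $\mathbb G_a$-action on $X$ with no fixed point off $\Sigma$.

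The components of $\Sigma$ other than $C_2,\dots,C_n$ are called *feathers*. Each feather meets $D$ but misses $C_0\cup C_1$. As $\Sigma$ is a tree, the feathers are pairwise disjoint leaves, each attached to exactly one $C_{i+1}$, $1\le i\le n-1$.

Below we modify chain pairs inside $\Sigma$. To see that the new complement has no complete curve, it suffices to check that every component of the new $\Sigma$ meets the new boundary.

A feather $F$ attached to $C_{i+1}$ lies in $U_i$, so $z_i$ has a constant value $c(F)$ on it. Since $C_{i+1}$ is a section of $z_i$:

- the values $c(F)$ of the feathers on $C_{i+1}$ are distinct, and they differ from $a_i$ when $a_i$ is defined;
- $F$ has multiplicity one in its $z_i$-fibre, so $dz_i$ vanishes at only finitely many points of $F$.

Finally we define $b_1$. If $n\ge3$, put $b_1=a_1$. If $n=2$, choose $b_1$ different from all $c(F)$.

**Lemma 3.1.** *Let $F$ be a feather attached to $C_{i+1}$, with $1\le i\le n-2$. If $p\in F\cap X$ and $dz_i(p)\neq0$, then some complete algebraic vector field on $X$ is nonzero at $p$.*

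*Proof.* Put $s=z_i-a_i$ and $u=z_{i+1}-b_{i+1}$. On $V_i$, the part of $D$ lying over $\mathbb C^2$ is contained in $\{su=0\}$. Every curve contracted by $\Phi_i$ meets $D$. Therefore $(s,u)$ identifies $T=X\cap\{su\ne0\}$ with $(\mathbb C^*)^2$.

The field $(su)^N(s\partial_s-u\partial_u)$ is complete and nowhere zero on $T$. For large $N$ it extends to $X$ and vanishes on $X\setminus T$, so it is complete on $X$. It remains to show that $p\in T$.

We have $s(p)=c(F)-a_i\ne0$. Suppose $u(p)=0$. Then $p$ has the same image under $\Phi_i$ as the point of $C_{i-1}$ where $z_i=c(F)$. The fibres of $\Phi_i$ are connected, so $p$ lies on a contracted curve. This curve is not $F$, because $F$ meets the polar curve $C_{i+1}$ of $u$. So $p$ lies on two components of a fibre of $z_i$, which contradicts $dz_i(p)\neq0$. ∎

## 4. Proof of Theorem 2, except part (c)

Let $X$ be a smooth affine surface. Call $f\in A$ *admissible* if, on some completion $(V,D)$, it extends to a $\mathbb P^1$-fibration whose general fibre meets $D$ in at most two points.

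An admissible $f$ is a first integral. Indeed, on the generic fibre the tangent bundle twisted by $-D$ has nonnegative degree, so it has a nonzero section. Multiply this section by a polynomial in $f$, so that it becomes regular on $X$ and vanishes on the finitely many non-general fibres. The resulting field is complete on every fibre in $X$.

**Lemma 4.1.** *If $X$ is as in Theorem 2, there is a finite morphism $X\to\mathbb C^N$ with admissible components.*

*Proof.* A proper morphism of affine varieties is finite. So it suffices to find a completion $(V,D)$ and finitely many admissible functions such that, at each $q\in D$, one of them tends to infinity.

For a chain pair, take $z_0,\dots,z_n$. Let $j$ be minimal with $q\in C_j$. If $j\le1$, then $z_j(q)=\infty$. If $j\ge2$, then $V$ and $V_{j-1}$ agree near $q$, and again $z_j(q)=\infty$. This covers Gizatullin surfaces and $\mathbb C\times\mathbb C^*$.

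For the remaining surfaces we use [KKL, Theorems 1.4 and 1.5]. They show that $X$ is rational and has a normal crossing boundary of rational curves that is either a cycle or of one of the following forms. Here $E^2=-1$, and each of $E$ and $E'$ carries two additional $(-2)$-curves as leaves.

1. A chain $E,C_0,\dots,C_n$ or $E,C_0,\dots,C_n,E'$, with $n\geq 0$ and $C_0^2\ge0$.
2. A chain $E,E'$ with $E'^2\ge-1$.
3. A chain $E,C_0$ with $C_0^2=-2$.

A cycle is impossible. The $\mathbb A^1$-fibration given by the $\mathbb G_a$-action yields a completion whose boundary is a tree, and this property does not depend on the completion.

Let $G_1,G_2$ be the two leaves on $E$. Then $2E+G_1+G_2$ is a fibre of a $\mathbb P^1$-fibration and has intersection number $2$ with $D$. So it is the polar divisor of an admissible function. This handles all points of $E\cup G_1\cup G_2$.

In case 3, use also $2E+G_1+C_0$. In case 2, blow up over $E\cap E'$ until $E'^2=-1$, and use the analogous fibre at $E'$.

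In case 1, blow up over $E\cap C_0$ until $C_0^2=0$. Elementary transformations at $C_0,C_1,\dots$ then make each $C_j$ in turn a $0$-curve, which gives an admissible function with pole $C_j$. If $E'$ is present, transformations at $C_n$ finally give $E'^2=-1$, and we use the fibre at $E'$. Each modification is an isomorphism away from the components already handled. ∎

Among the components of this finite morphism there are two algebraically independent first integrals. The corresponding complete fields are independent over $Q$, so $L$ is irreducible by Lemma 2.1. Theorem 3(b) gives $J\neq0$.

The proper subvariety $V(J)$ is $\operatorname{AAut}(X)$-invariant, so it misses the open orbit and is finite. A flow that preserves a finite set fixes it pointwise. Thus $V(J)\subset Z$, and the Nullstellensatz gives $I(Z)^\ell\subset J$.

If $\operatorname{AAut}(X)$ or $\operatorname{Aut}(X)$ is transitive, then $V(J)=\emptyset$ and $X$ has the ADP. Conversely, if $L=\mathfrak X$, then all orbits of $\operatorname{AAut}(X)$ are open by the Chow–Rashevskii theorem, so there is only one. This proves (a) and (b). ∎

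## 5. Moving every point

In this section $(V,D)$ is a chain pair and $X=V\setminus D$.

**Lemma 5.1.** *Let $1\le i\le n-1$, and suppose that $i=n-1$ or $a_i=b_i$. Then there is a complete algebraic vector field $\theta$ on $U_i$ with the following properties.*

1. *It vanishes on $D\cap U_i$.*
2. *Its linear part at a general point of $C_{i+1}$ is nonzero and nilpotent.*
3. *If $F$ is a feather on $C_{i+1}$ with $c(F)\ne b_i$, then $F^2=-1$ and $\theta$ has no zero on $F\cap X$.*

*Proof.* Work on $V_{i-1}$, with $t=z_{i-1}-a_{i-1}$ and $z=z_i-b_i$. The set $U^*=U_i\cap\{z\neq0\}$ is the full preimage of $\mathbb C\times\mathbb C^*$ under $(t,z)$. By hypothesis, the only component of $D$ meeting $U^*$ is $C_{i+1}$, the strict transform of $\{t=0\}$.

Each exceptional curve in $U^*$ must therefore meet $C_{i+1}$. As $C_{i+1}$ is a section of $z$, each fibre of $z$ contains at most one such curve. So $U^*$ is the blow-up of $\mathbb C\times\mathbb C^*$ at distinct points of $\{t=0\}$. A feather as in (3) is a complete curve in $U^*$, so it is one of the exceptional $(-1)$-curves.

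Put
$$\theta=tz^k\,(z\partial_z-kt\partial_t).$$
The linear field in parentheses kills $tz^k$, so $\theta$ is complete on $\mathbb C\times\mathbb C^*$. It vanishes on $\{t=0\}$, so it lifts to a complete field on $U^*$.

The fields $tz\partial_z$ and $t^2\partial_t$ are regular on $U^*$. Hence, for large $k$, $\theta$ extends to $U_i$ and vanishes on $\{z=0\}$. It is then complete on $U_i$ and satisfies (1).

At a point $(0,\gamma)$ with $\gamma\neq0$, the linear part of $\theta$ is $\gamma^{k+1}t\partial_z$. This gives (2). If that point is blown up to give $F$, then $w=(z-\gamma)/t$ is a coordinate on $F\cap X$, and $\theta|_F=\gamma^{k+1}\partial_w$. This gives (3). ∎

The next lemma removes the restriction $c(F)\neq b_i$ for feathers on the last boundary curve.

**Lemma 5.2.** *Let $F$ be a feather attached to $C_n$. There is a complete holomorphic vector field on $U_{n-1}$ that vanishes on $C_n\cap U_{n-1}$ and has no zero on $F\cap X$. If the divisor $\Sigma$ is reduced, the field can be chosen to generate an algebraic $\mathbb G_a$-action.*

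Such a field is tangent to the negative curve $F$, so its flow is transitive on $F\cap X\cong\mathbb C$.

*Proof.* Suppose first that $\Sigma$ is reduced. Then no node of the fibre is blown up in $\Phi_0$. A component at distance $m$ from $C_2$ in the tree $\Sigma$ therefore has a chart $(z_0,w)$, where $w=(z_1-P(z_0))/z_0^m$ for a polynomial $P$. In this chart,
$$z_0^{n-1}\,\partial/\partial z_1=z_0^{\,n-1-m}\,\partial_w .$$
All centres lie on components with $m\le n-2$, on which this field vanishes. So its $\mathbb G_a$-action lifts through all the blow-ups. We have $m=n-2$ for $C_n$ and $m=n-1$ for $F$, so the field is as required.

In general we use induction on $n$. If $c(F)\ne b_{n-1}$, apply Lemma 5.1; this includes the case $n=2$. So assume $n\ge3$ and $c(F)=b_{n-1}$. By Lemma 5.1, all other feathers on $C_n$ are $(-1)$-curves.

*Case 1: $F^2=-1$.* Let $\pi:V\to V'$ contract all feathers on $C_n$. Then $(V',C_0+\dots+C_{n-1})$ is a chain pair with complement $X'=\pi(U_{n-1})$. The curve $C=\pi(C_n)$ is a feather on its last boundary curve. By induction, a holomorphic flow on $X'$ preserves $C\cap X'$ and is transitive on it.

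The field of Lemma 5.1, for $i=n-1$, descends to a complete field on $X'$. It vanishes on $C\cap X'$ and has nonzero nilpotent linear part at some point $q\in C\cap X'$. Push it forward by an element of the flow above that takes $q$ to $\pi(F)$. We obtain a complete holomorphic field that vanishes on $C\cap X'$ and has nonzero nilpotent linear part at $\pi(F)$.

Lift this field to $U_{n-1}$. Its zeros on $F=\mathbb P(T_{\pi(F)}X')$ are the eigenlines of the linear part. The only eigenline is the tangent line of $C$, which is the point $F\cap C_n$.

*Case 2: $F^2\le-2$.* In the sequence of blow-ups $\Phi_0$, postpone to the end those whose centres lie on or over $F$. Denote their composition by $\pi:V\to V'$. Then $F'=\pi(F)$ is a $(-1)$-curve.

Since $F$ is a leaf of $\Sigma$, the curve $F'$ meets the rest of its fibre at a single point $q$, and all centres of $\pi$ lie over $q$. The point $q$ is blown up, because $F^2\le-2$. The other component through $q$ lies on the path from $C_2$ to $F'$. So it is the image of some $C_m$, with $2\le m<n$.

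The connected curve $\pi^{-1}(q)$ thus consists of $C_{m+1},\dots,C_n$ and their feathers other than $F$. Hence $(V',C_0+\dots+C_m)$ is a chain pair, and $F'$ is a feather on its last curve. Let $\theta'$ be the field given by induction.

Take local coordinates at $q$ with $C_m=\{t=0\}$ and $F'=\{s=0\}$. As $\theta'$ is tangent to both curves,
$$\theta'=f\,s\partial_s+g\,t\partial_t$$
with $f,g$ holomorphic. We have $f(q)=0$, because $\theta'$ vanishes on $C_m$. We have $g(q)=0$, because $q$ is the only zero of $\theta'$ on $F'\cong\mathbb P^1$ and so is a double zero.

The curves $C_{m+1},\dots,C_n$ form the path between $C_m$ and $F$. They are therefore created by blowing up nodes of this path, and we may perform these blow-ups first. At each new node the lifted field again has the displayed form, with coefficients that are integer combinations of the pull-backs of $f$ and $g$. These vanish over $q$. So the flow lifts, and it fixes $C_{m+1},\dots,C_n$ pointwise.

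The remaining exceptional curves are pairwise disjoint feathers. They arise by blowing up distinct points of these fixed curves. So the flow lifts to $U_{m-1}$ and fixes $D\cap U_{m-1}$ pointwise. Its restriction to $U_{n-1}$ is as required. ∎

**Proposition 5.3.** *For every $p\in X$, some complete holomorphic vector field on $X$ is nonzero at $p$. If $\Sigma$ is reduced, the field can be chosen algebraic.*

*Proof.* If $p\notin\Sigma$, use $z_0^N\partial/\partial z_1$. Otherwise $p$ lies on a feather $F$ attached to some $C_{i+1}$. If $i=n-1$, use Lemma 5.2. If $i\le n-2$ and $a_i=b_i$, then $c(F)\ne b_i$, and Lemma 5.1 applies.

There remains the case $2\le i\le n-2$ with $a_i\neq b_i$. We construct a biholomorphism from $X$ to the complement of another chain pair, taking $p$ to a point covered by Lemma 3.1.

*Truncating the chain.* Let $Y=\Phi_{i-1}^{-1}(a_{i-1},a_i)$. This connected curve contains $C_{i+2},\dots,C_n$ and their feathers, and it can be blown down to a smooth point. It misses $C_{i-1}$ and $C_i$. Since $a_i\ne b_i$, it also misses $C_0,\dots,C_{i-2}$.

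So $Y\subset U_i\subset V$. The function $z_0$ is constant on $Y$, which gives $Y\subset\Sigma$. As $Y$ is connected and does not contain $C_{i+1}$, it has no components besides those just listed.

Let $\pi:V\to V'$ contract $Y$ to a point $q\in C_{i+1}$. Then $(V',C_0+\dots+C_{i+1})$ is a chain pair, $F$ is a feather on its last curve, and $q\notin F$. Put $U'=\pi(U_i)$. The function $z_i$ descends to $U'$.

*Moving $p$.* The form $dz_i$ has only finitely many zeros on $F$. So Lemma 5.2 gives a holomorphic automorphism $\psi$ of $U'$ that fixes $C_{i+1}\cap U'$ pointwise, preserves $F$, and satisfies
$$dz_i(\psi(p))\neq0 .$$

*Rebuilding the chain.* The centres of $\pi$ are finitely many points equal or infinitely near to $q$. Transport them by $\psi$ and blow up their images. This gives a smooth projective surface $\tilde\pi:\tilde V\to V'$, and $\psi$ lifts to a biholomorphism
$$\tilde\psi:U_i\to\tilde\pi^{-1}(U').$$
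Let $\tilde D$ consist of the strict transforms of $C_0,\dots,C_{i+1}$ and the curves $\tilde\psi(C_j)$, $j\ge i+2$. The fibre $z_0=0$ has the same dual graph as before. So $(\tilde V,\tilde D)$ is a chain pair, and $\tilde\psi$ maps $X$ biholomorphically onto $\tilde X=\tilde V\setminus\tilde D$.

The elementary transformations at $C_1,\dots,C_{i-1}$ take place away from $q$ and depend only on $C_2^2,\dots,C_i^2$. They are therefore the same for $V$, $V'$ and $\tilde V$. So for all three pairs we may use the same function $z_i$, pulled back from $V'_{i-1}$.

Lemma 3.1, applied to $(\tilde V,\tilde D)$, now gives a complete algebraic field on $\tilde X$ that is nonzero at $\tilde\psi(p)$. Its pull-back by $\tilde\psi$ is the required field.

If $\Sigma$ is reduced, so is the corresponding fibre of $V'$. Then $\psi$ can be chosen algebraic by Lemma 5.2, and the fields obtained in all cases are algebraic. ∎

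## 6. End of the proofs

*Proof of Theorem 1.* Let $\mathfrak X_{\rm hol}$ be the space of holomorphic vector fields on $X$. Let $\overline L$ be the closure of the Lie algebra generated by the complete ones, and put
$$\mathcal J=\{f\in\mathcal O(X):f\,\mathfrak X_{\rm hol}\subset\overline L\}.$$
This ideal is invariant under all holomorphic automorphisms. It contains $J$, because algebraic vector fields are dense in $\mathfrak X_{\rm hol}$.

By Section 4, $V(J)$ is finite. So the zero set of $\mathcal J$ is finite and invariant, and every complete holomorphic vector field vanishes on it. By Proposition 5.3 it is empty.

Take generators of $J$ and, for each point of $V(J)$, an element of $\mathcal J$ that is nonzero there. These are finitely many holomorphic functions without a common zero on a Stein manifold. By Cartan's Theorem B they generate the unit ideal. Thus $1\in\mathcal J$, that is, $\overline L=\mathfrak X_{\rm hol}$. ∎

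*Proof of Theorem 2(c).* Every $\mathbb A^1$-fibration $X\to\mathbb C$ on a Gizatullin surface is given by the pencil $|C_0|$ of some standard completion (see [Du], [FKZ2]). So we may assume that $C_j^2\le-2$ for $j\ge2$ and that all feathers have multiplicity one in $\Sigma$.

Suppose $\Sigma$ has a multiple component, and consider the last one created in the sequence of blow-ups $\Phi_0$. No later centre lies on it, so it is a $(-1)$-curve. It can then be neither a boundary curve nor a feather, which is absurd. Hence $\Sigma$ is reduced.

Proposition 5.3 gives $Z=\emptyset$, and the first assertion of Theorem 2 gives $L=\mathfrak X$. ∎
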